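\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{exmp}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bt}{\boxtimes}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bT}{\mathbf T}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\sig}{\mathrm{sig}}
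\newcommand{\csig}{\mathrm{csig}}
\newcommand{\rb}{\bar r}
\newcommand{\sbar}{\bar s}

\begin{document}

\title{Non-compact 3d cobordisms by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagiotis associated to a modular tensor category a symmetric monoidal 2-functor on a bicategory given by generators and relations. He conjectured that this is the bicategory of non-compact 3d cobordisms with signature. We settle the conjecture. The listed relations fall short in two ways: the second hexagon does not follow from them, and the anomaly they describe is componentwise. We prove that the presentation is correct once these two points are repaired, and likewise in the oriented and componentwise cases. This identifies the once extended non-compact 3d TQFTs with values in an arbitrary symmetric monoidal bicategory. In particular Lagiotis' functor is a TQFT, and we compute its value on every twice punctured closed 3-manifold. We also obtain TQFTs over arbitrary commutative rings.
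\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove a finite presentation of the bicategory of non-compact 3d cobordisms. Here a 3-dimensional cobordism is \emph{non-compact} if each of its components meets the source.

The main theorem of \cite{La} takes a modular tensor category $\C$, not necessarily semisimple, and produces a symmetric monoidal 2-functor $\Z\colon\bL\to\mathrm{Lincat}$. Its source $\bL$ is defined by generators and relations. To call $\Z$ a TQFT one needs \cite[Conjecture 2.1]{La}, which predicts that $\bL$ is equivalent to the bicategory $\bB^{\sig}$ of non-compact cobordisms with signature. We first show that the list of relations has to be amended.

\begin{theorem}[\ref{counter}]
The second hexagon identity for the braiding fails in $\bL$, even after the anomaly is set equal to the identity. Moreover, $\bL$ is not equivalent to $\bB^{\sig}$.
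\end{theorem}

Let $\bP^{\csig}$ be obtained from $\bL$ by imposing the second hexagon. Making the anomaly trivial then gives a bicategory $\bP^{\ori}$, and making it a global scalar gives $\bP^{\sig}$. Our main result says that no further relation is missing. The superscripts stand for orientation, signature and componentwise signature.

\begin{theorem}[\ref{main}]\label{main-intro}
For $\star\in\{\ori,\sig,\csig\}$, geometric realization $\bP^\star\to\bB^\star$ is an equivalence of symmetric monoidal bicategories.
\end{theorem}

The proof uses only five axioms, which define a \emph{non-compact modular object} (Definition \ref{modobj}). We therefore get the following strengthening of the main theorem of \cite{La}. The source is geometric, the target is arbitrary, and the hypothesis is necessary as well as sufficient.

\begin{theorem}[\ref{classif}]
For every symmetric monoidal bicategory $\bT$, symmetric monoidal 2-functors $\bB^{\csig}\to\bT$ correspond, up to equivalence, to non-compact modular objects in $\bT$. Those on $\bB^{\ori}$ and $\bB^{\sig}$ correspond to such objects with trivial and with scalar anomaly, respectively.
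\end{theorem}

\begin{corol}[\ref{ZC}, \ref{hopf}, \ref{compact}]\leavevmode
\begin{itemize}
\item The functor $\Z$ defines a TQFT on $\bB^{\sig}$. It computes the Lyubashenko invariant of every closed connected oriented 3-manifold.
\item A ribbon Hopf algebra over any commutative ring, with a suitably normalized integral, defines a non-compact TQFT over that ring.
\item The presentation of the full oriented cobordism bicategory in \cite{BDSV14} is correct once the second hexagon is included.
\end{itemize}
\end{corol}

In \cite{La} the 3-manifold invariant is computed for surgery on a knot and for anomaly-free $\C$.

\subsection{Survey of previous literature}

Reshetikhin and Turaev constructed 3d TQFTs from semisimple data by evaluating surgery diagrams \cite{RT90,RT91,Tu}. Hennings \cite{He} and Lyubashenko \cite{Ly} removed semisimplicity at the level of invariants. Kerler and Lyubashenko \cite{KL} did so for an extended theory on connected surfaces. Disconnected surfaces were included in \cite{DGGPR,DR21}, using decorated cobordisms with an admissibility condition.

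The approach by generators and relations is due to Bartlett, Douglas, Schommer-Pries and Vicary \cite{BDSV14,BDSV15}, and Lagiotis' list is obtained from theirs by deleting the 0-handle $\nu$. Both of their papers omit the second hexagon as a consequence of the twist, so it is clearly intended to hold. That their modular presentation should describe the componentwise extension is announced in \cite[Remark 6]{BDSV14}.

The topological half of their programme rests on Cerf theory. Ha\"ioun \cite{Ha} presented the cobordism bicategory, in both its full and its non-compact form, relative to the bicategory of surfaces and diffeomorphisms. Sytilidis \cite{Sy} treated the latter. According to \cite{Lim2}, forthcoming work of Bartlett, Douglas and Sytilidis will combine these results to prove the presentation of the full bicategory. For connected surfaces with one boundary circle, a presentation in terms of a Hopf algebra was proved by Bobtcheva and Piergallini \cite{BP}.

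Two recent papers are closest to ours, and both work around the presentation. Lim \cite{Lim2} classifies the linear representations of the full bicategory, which are semisimple. He uses that realization is full, but not that it is faithful. De Renzi \cite{DR26} constructs an extended TQFT from a modular category over an algebraically closed field, on a bicategory containing the non-compact cobordisms. He records the non-compact presentation as conjectural.

A presentation of the full bicategory would not by itself give Theorem \ref{main-intro}, since an identity between non-compact cobordisms might be derivable only with the help of $\nu$. For instance, once $\nu$ is deleted, the 1-handle $\mu$ occurs in the relations only through the composite $\mu\circ\mu^\dagger$. The implication in the other direction does hold, by Corollary \ref{compact}.

\subsection{Intuition and outline of results}

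We carry out the Reshetikhin--Turaev construction inside the presented bicategory itself. There are no objects with which to colour a link. Instead we colour the two ends of each arc by the two boundary circles of an annulus. A surgery diagram then has a value, which is a 2-morphism, and by Kirby's theorem the normalized value depends only on the cobordism.

It remains to see that every 2-morphism is such a value. For this we move the 1-handles joining different components to the beginning of a composite, and the 2-handles separating components to the end. A separation followed by a rejoining is traded for a 0-framed circle, as in Kerler's calculus of bridged links \cite{Ke}. One incoming component is kept throughout as the ambient ball of the diagram, which is why a 0-handle is never needed.

The paper is organized as follows.
\begin{enumerate}
\item Section \ref{setup} recalls the presentation and shows that it needs repair.
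\item Section \ref{objects} derives the identities we need in a non-compact modular object.
\item Section \ref{evaluation} evaluates surgery diagrams in such an object.
\item Section \ref{proof} proves the main theorem.
\item Section \ref{applications} deduces the consequences for TQFTs.
\end{enumerate}

\subsection{Future directions}

Our 2-morphisms are diffeomorphism classes of 3-manifolds. The method says nothing about their diffeomorphism groups, or about extending to points. We also do not compare $\Z$ with the theory of \cite{DR26}, which uses a different target.

\subsection{Conventions and notation}\label{conventions}

Presentations of symmetric monoidal bicategories are understood as in \cite[Chapter 2]{SP}. By the strictification theorem proved there (see also \cite{Ba}), we may work with quasistrict ones. A composite of generating 1-morphisms is then an acyclic wiring diagram with an ordering of its vertices, and the interchangers identify the possible orderings coherently. We suppress the ordering, so the structural 2-morphisms become isomorphisms of wiring diagrams. We also suppress the associator and unitors of a pseudomonoid; see \cite{Ve}.

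We write wiring diagrams as formulas. Let $C$ be an object and $I$ the monoidal unit, and consider 1-morphisms
\[
m\colon C\bt C\to C,\qquad \Delta\colon C\to C\bt C,\qquad u\colon I\to C,\qquad c\colon C\to I .
\]
Inputs are variables $x,y,z$, each used exactly once, and outputs are separated by $\bt$. We put
\[
xy=m(x\bt y),\qquad 1=u,\qquad \br x=c(x),\qquad r\bt\rb=\Delta u,\qquad \F=r\rb .
\]
A \emph{bracket} $\br x$ has no output, so it may be written anywhere in a formula. The two outputs $r,\rb$ of one copy of $\Delta u$ are called \emph{letters}. They are \emph{partners} and form a \emph{pair}. Other pairs are called $s,\sbar$ or $t,\bar t$, and the names carry no information. A \emph{word} is a product of letters. For the functor $\Z$, the pair $r\bt\rb$ is $\int^{Y}Y^\vee\bt Y$ and $\F$ is Lyubashenko's coend.

The same notation applies to 2-morphisms, with a formula standing for its identity. Juxtaposition never denotes vertical composition, for which we always write $\circ$. By \emph{naturality} we mean the interchange law: a 2-morphism $\varphi_x$ commutes with any 2-morphism applied to the diagram substituted for $x$, including when that diagram has other outputs.

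\section{Setup}\label{setup}

\subsection{The presentation}

We transcribe \cite[Definition 2.2]{La}. The bicategory $\bL$ has one generating object $C$ and generating 1-morphisms $m,\Delta,u,c$. Its invertible generating 2-morphisms are an associator, two unitors, and
\[
\beta_{x,y}\colon xy\to yx,\qquad \theta_x\colon x\to x,\qquad \xi\colon\br1\to\br1 .
\]
The other generators are
\[
\eta\colon x\bt y\to\Delta(xy),\quad \epsilon_x\colon m\Delta x\to x,\quad \mu_x\colon\br x1\to x,\quad \nu^\dagger\colon\br1\to\id_I,
\]
and $\eta^\dagger,\epsilon^\dagger,\mu^\dagger$ in the directions opposite to $\eta,\epsilon,\mu$. Put $\kappa=\mu\circ\mu^\dagger$. For $\varphi,\psi\in\End(\id_C)$ put $E(\varphi,\psi)=\epsilon\circ m(\varphi\bt\psi)\Delta\circ\epsilon^\dagger$. The relations are the following.
\begin{itemize}
\item[(P1)] The pentagon, the triangle, $\theta_1=\id$, and
\[
\beta_{x,yz}=y\beta_{x,z}\circ\beta_{x,y}z,\qquad \theta_{xy}=\beta_{y,x}\circ\beta_{x,y}\circ\theta_x\theta_y .
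\]
\item[(P2)] The pairs $(\eta,\epsilon)$, $(\epsilon^\dagger,\eta^\dagger)$, $(\mu^\dagger,\nu^\dagger)$ are the units and counits of adjunctions $m\dashv\Delta$, $\Delta\dashv m$, $c\dashv u$.
\item[(P3)] The adjunct $x\cdot\Delta y\to\Delta(xy)$ of $x\epsilon_y$ is inverse to the adjunct of $x\epsilon_y^\dagger$. The adjunct $\Delta x\cdot y\to\Delta(xy)$ of $\epsilon_xy$ is inverse to that of $\epsilon^\dagger_xy$. The dot denotes multiplication on the adjacent output.
\item[(P4)] $\br{\theta_xy}=\br{x\theta_y}$.
\item[(P5)] $\br{E(\id,\kappa)_1}=\br{E(\kappa,\id)_1}=\id$.
\item[(P6)] $E(\theta,\theta^{-1})=E(\theta^{-1},\theta)=\kappa$.
\item[(P7)] $\br{E(\id,\theta)_1}=\xi$.
\end{itemize}

\begin{definition}
The bicategory $\bP^{\csig}$ is $\bL$ with the additional relation
\begin{equation}\label{hex}
\beta_{xy,z}=\beta_{x,z}y\circ x\beta_{y,z}.
\end{equation}
We obtain $\bP^{\ori}$ from it by imposing $\xi=\id$. We obtain $\bP^{\sig}$ from it by adjoining an invertible generator $\zeta\colon\id_I\to\id_I$ with $\xi=\zeta\br1$.
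\end{definition}

\subsection{Non-compact cobordisms}

The bicategory $\bB^{\ori}$ consists of closed oriented 1-manifolds, cobordisms between them, and diffeomorphism classes of 3-dimensional cobordisms with corners all of whose components meet the source.

In $\bB^{\sig}$ every manifold is equipped with a bounding manifold, taken up to cobordism in the top dimension. In $\bB^{\csig}$ every connected component is equipped with its own. See \cite{BDSV15,La,Lim1,Lim2}. Thus a 2-morphism carries integer \emph{weights}, the signatures of the bounding 4-manifolds: one in total in $\bB^{\sig}$, and one for each component in $\bB^{\csig}$. Weights add under composition, up to a correction that does not depend on them.

We use the standard realization $|-|\colon\bP^\star\to\bB^\star$ of \cite[\S2]{BDSV14}; see also \cite{Lim2}. It sends $m,\Delta,u,c$ to the two pairs of pants and the two discs. It sends $\beta$ and $\theta$ to the mapping cylinders of a half twist and a Dehn twist. The generators $\eta^\dagger,\epsilon,\mu^\dagger$ become 2-handles, $\eta,\epsilon^\dagger,\mu$ become the reversed 1-handles, and $\nu^\dagger$ becomes a 3-handle.

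Relations (P1), (P4) and \eqref{hex} hold for mapping classes of planar surfaces, and (P2), (P3), (P5) are handle cancellations. Each term of (P6) is 0-surgery on the core of a thickened annulus. For the extensions, the generating surfaces are filled with balls and the generators just listed get weight zero. By (P7), $\xi$ is $\pm1$-surgery on an unknot, so it is the cylinder on $S^2$ with weight $\pm1$. We send $\zeta$ to the empty cobordism with the same weight.

\subsection{Why the presentation needs repair}

\begin{theorem}\label{counter}
Relation \eqref{hex} does not follow from (P1)--(P7) and $\xi=\id$. Moreover, $\bL$ is not equivalent to $\bB^{\sig}$ as a symmetric monoidal bicategory.
\end{theorem}

\begin{proof}
Let $k$ be a field of characteristic different from $2$. Let $C$ be the category of finite-dimensional $\mathbb F_2^6$-graded vector spaces, with its usual tensor product. Identify simple objects with elements $a\in\mathbb F_2^6$. Put $\Delta a=\bigoplus_b(a+b)\bt b$, and let $c$ take the part of degree zero.

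Let $\eta$ be the inclusion of a summand and $\epsilon\colon\bigoplus_ba\to a$ the sum. Let $\eta^\dagger$ be $8$ times the projection and $\epsilon^\dagger$ be $1/8$ times the diagonal. Put $\mu_0=8$ and $\mu_0^\dagger=\nu^\dagger=\xi=1$. Then (P2), (P3) and (P5) hold, because the factors $8$ and $1/8$ cancel.

Define $\theta_a=(-1)^{f(a)}$ and $\beta_{a,b}=(-1)^{B(a,b)}$, where
\begin{align*}
f(a)&=a_1a_2a_3+a_1a_4+a_2a_5+a_3a_6,\\
B(a,b)&=a_1a_2b_3+a_1a_3b_2+a_2a_3b_1+a_1b_4+a_2b_5+a_3b_6 .
\end{align*}
The function $f$ is one of the bent functions of Rothaus \cite{Rot}. Since $B$ is linear in $b$ and
\[
f(a+b)+f(a)+f(b)=B(a,b)+B(b,a),
\]
relation (P1) holds. Relation (P4) holds because $c(a\otimes b)=0$ unless $a=b$.

Summing over $b_4,b_5,b_6$ shows that $\sum_b(-1)^{f(a+b)+f(b)}$ vanishes unless $a_1=a_2=a_3=0$. In that case the exponent is $b_1a_4+b_2a_5+b_3a_6$. The sum is therefore $64\,\delta_{a,0}$, which gives (P6). In the same way $\sum_b(-1)^{f(b)}=8$, which gives (P7). However, for the standard basis vectors,
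\[
B(e_1+e_2,e_3)=1,\qquad B(e_1,e_3)=B(e_2,e_3)=0 .
\]
So \eqref{hex} fails.

For the second claim, the source of every generating 2-morphism of $\bL$ contains a wire. Hence $\End(\id_I)$ is trivial in $\bL$. In $\bB^{\sig}$ it is $\mathbb Z$.
\end{proof}

The second defect is not confined to the empty surface. The endomorphisms $\xi\br1$ and $\br1\xi$ of two spheres agree in $\bB^{\sig}$. They differ in $\bB^{\csig}$, and hence in $\bL$. Note also that $\nu=1/8$ makes $u$ left adjoint to $c$ in the example. So \eqref{hex} is not redundant in the presentation of \cite{BDSV14} either.

\subsection{Ribbon graphs and surgery}

We use two classical theorems.

\begin{theorem}[\cite{RT90}, {\cite[Theorem I.2.5]{Tu}}]\label{ribbon}
Colour a ribbon graph by objects and morphisms of a strict ribbon category. Composing the crossings, twists, cups, caps and coupons of a generic projection gives a morphism that depends only on the isotopy class of the graph.
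\end{theorem}

A \emph{blow-up of sign $\pm$} takes a collection of parallel strands, possibly empty, gives it a full $\pm$ twist, and encircles it by a new unknot of framing $\pm1$. It changes the signature $\sigma(L)$ of the linking matrix of the link $L$ by $\pm1$.

\begin{theorem}[\cite{Ki,FR}; relative form in \cite{RT91}, {\cite[\S II.3]{Tu}}, see also \cite{Ro}]\label{kirby}
Let $(L,\Omega)$ and $(L',\Omega')$ each consist of a framed link and a disjoint labelled ribbon graph in $S^3$. Suppose that an orientation-preserving diffeomorphism between the results of surgery on $L$ and $L'$ carries $\Omega$ to $\Omega'$. Then the two pairs are related by isotopies, blow-ups and their inverses. The encircled strands may belong to the link or to the graph.
\end{theorem}

\section{Non-compact modular objects}\label{objects}

\subsection{The axioms}

A \emph{balanced pseudomonoid} is a tuple $(C,m,u,\beta,\theta)$, with associator and unitors, satisfying (P1) and \eqref{hex}. Suppose we are also given adjunctions $\Delta\dashv m$ and $c\dashv u$, with units $\epsilon^\dagger,\mu^\dagger$ and counits $\eta^\dagger,\nu^\dagger$. Put $\iota=\epsilon_1^\dagger\colon1\to r\rb$. Let
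\[
\ell_x\colon\Delta x\to xr\bt\rb,\qquad \ell'_x\colon\Delta x\to r\bt\rb x
\]
be the adjuncts of $x\iota$ and $\iota x$. Note that $\ell_1=\id$.

Given $\pi\colon r\rb\to1$ and $\varphi\in\End(\id_C)$, we define two elements of $\End(1)$:
\[
\tr\varphi=\pi\circ\varphi_r\rb\circ\iota,\qquad \tr'\varphi=\pi\circ r\varphi_{\rb}\circ\iota .
\]

\begin{definition}\label{modobj}
A \textbf{non-compact modular object} is a balanced pseudomonoid with adjunctions as above and 2-morphisms $\pi\colon r\rb\to1$ and $\mu_x\colon\br x1\to x$, such that, with $\kappa=\mu\circ\mu^\dagger$:
\begin{itemize}
\item[(M1)] $\ell$ and $\ell'$ are invertible;
\item[(M2)] $\br{\theta_xy}=\br{x\theta_y}$;
\item[(M3)] $x\pi\circ m(\ell_x)=\pi x\circ m(\ell'_x)$;
\item[(M4)] $\kappa_x=x\pi\circ(\beta_{r,x}\circ\beta_{x,r})\rb\circ x\iota$;
\item[(M5)] $\tr\kappa=\id$.
\end{itemize}
Its \textbf{anomaly} is $\omega=\tr\theta$.
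\end{definition}

We record three immediate facts. First, by naturality of $\beta$, an element of $\End(1)$ may be moved freely along a product. It is determined by its bracket, since $c\dashv u$. Second, naturality and $\theta_1=\id$ give $\mu^\dagger\circ\theta=\mu^\dagger$, so that
\begin{equation}\label{kappatheta}
\kappa\circ\theta=\kappa .
\end{equation}
Third, (M1) and the adjunction $\Delta\dashv m$ give the following principle:
\begin{equation}\label{U}
\text{a 2-morphism $\psi$ with source $xr\bt\rb$ is determined by $m(\psi)\circ x\iota$.}
\end{equation}

\subsection{Duality and sliding}

\begin{lemma}\label{dual}
Assume only (M1).
\begin{enumerate}
\item The 2-morphisms
\[
\chi_x=\mu^\dagger_{xr}\rb\circ x\iota\colon x\to\br{xr}\rb,\qquad \chi'_x=r\mu^\dagger_{\rb x}\circ\iota x\colon x\to r\br{\rb x}
\]
are invertible. Hence $C$ is self-dual, with evaluation $\br{xy}$ and coevaluation $r\bt\rb$.
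\item If $\varphi\in\End(\id_C)$ satisfies $\br{\varphi_xy}=\br{x\varphi_y}$, then $\varphi_r\bt\rb=r\bt\varphi_{\rb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The 1-morphism $(c\bt\id)\Delta$ is left adjoint to $m(u\bt\id)\cong\id$, so the unit of this adjunction is invertible. Composing that unit with $\ell_x$ gives $\chi_x$. The argument for $\chi'$ is symmetric.

By duality, (2) is equivalent to $\br{x\varphi_r}\rb=\br{xr}\varphi_{\rb}$. The left side equals $\br{\varphi_xr}\rb$ by hypothesis. By naturality, both sides are then $\chi_x\circ\varphi_x\circ\chi_x^{-1}$.
\end{proof}

The next lemma is the usual handle-slide property of an integral \cite{He,Ly}.

\begin{lemma}\label{slide}
For $\varphi\in\End(\id_C)$ we have
\[
y\pi\circ\varphi_{yr}\rb\circ y\iota=(\tr\varphi)\,y,\qquad \pi y\circ r\varphi_{\rb y}\circ\iota y=y\,(\tr'\varphi).
\]
\end{lemma}

\begin{proof}
Let $\rho=\ell'_y\circ\ell_y^{-1}\colon yr\bt\rb\to r\bt\rb y$. We have $m(\rho)\circ y\iota=\iota y$ by definition, and $\pi y\circ m(\rho)=y\pi$ by (M3). Naturality of $\varphi$ in the first output gives $m(\rho)\circ\varphi_{yr}\rb=\varphi_r\rb y\circ m(\rho)$. This proves the first identity. Naturality in the second output proves the second.
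\end{proof}

\subsection{Joining and splitting}

\begin{lemma}\label{JK}\leavevmode
\begin{enumerate}
\item $\chi_x^{-1}=x\pi\circ\mu_{xr}\rb$.
\item $\br{\mu_xy}=\br{x\mu_y}$ and $\br{\mu_x^\dagger y}=\br{x\mu_y^\dagger}$.
\item $\tr'\kappa=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The composite $x\pi\circ\mu_{xr}\rb\circ\chi_x$ is the identity by Lemma \ref{slide} and (M5).

(2) By naturality of $\mu$,
\[
\mu_{xy}\circ\br{\mu_xy}1=\mu_x\mu_y=\mu_{xy}\circ\br{x\mu_y}1 .
\]
Substitute $y=r$, multiply by $\rb$, and compose with $x\pi$. By (1) this says that $\br{\mu_xr}\rb$ and $\br{x\mu_r}\rb$ have the same composite with $\chi_x^{-1}$. So they are equal, and duality gives the first identity. By a triangle identity, both sides of the second identity equal $\br{\mu_x^\dagger\mu_y^\dagger}$ followed by $\nu^\dagger$ on the outer bracket.

(3) Composing the identities in (2) gives $\br{\kappa_xy}=\br{x\kappa_y}$. Now apply Lemma \ref{dual}(2) and (M5).
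\end{proof}

We call the two 2-morphisms in (2) the \emph{join} $J_{x,y}\colon\br x\br y\to\br{xy}$ and the \emph{split} $K_{x,y}\colon\br{xy}\to\br x\br y$.

\begin{corol}\label{frob}
The join is associative, and the split is coassociative with counit $\nu^\dagger$. Moreover,
\begin{gather}
\br{\beta_{x,y}}\circ J_{x,y}=J_{y,x},\qquad K_{y,x}\circ\br{\beta_{x,y}}=K_{x,y},\label{comm}\\
J_{x,y}\circ K_{x,y}=\br{x\kappa_y},\label{loop}\\
\br xJ_{y,z}\circ K_{x,y}\br z=K_{x,yz}\circ J_{xy,z},\qquad J_{x,y}\br z\circ\br xK_{y,z}=K_{xy,z}\circ J_{x,yz}.\label{frobeq}
\end{gather}
\end{corol}

\begin{proof}
We may use either expression for $J$ and for $K$. Both triple joins are then $\br{\mu_xy\mu_z}$, and both triple splits are $\br{\mu_x^\dagger y\mu_z^\dagger}$. The counit law is a triangle identity. Equation \eqref{comm} is naturality of $\beta$, and \eqref{loop} holds by definition. In \eqref{frobeq}, both sides of the first equation are $\br{\mu_x^\dagger y\mu_z}$, and both sides of the second are $\br{\mu_xy\mu_z^\dagger}$.
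\end{proof}

\subsection{Caps}

Define
\[
e_x=(1\bt\chi_x^{-1})\circ(\mu^\dagger_{xr}\bt\rb)\colon\ xr\bt\rb\longrightarrow 1\bt x .
\]
It deletes $xr$ and puts $x$ in the place of the partner of $r$. Also put
\[
\tau_{x,y}=\beta_{x,y}\circ\theta_xy,\qquad \bar\pi=\pi\circ\tau_{r,\rb}^{-1}\colon\rb r\to1 .
\]

\begin{lemma}\label{caps}\leavevmode
\begin{enumerate}
\item $m(e_x)\circ x\iota=\id_x$.
\item The composite $s\bt\sbar\xrightarrow{\ \iota s\bt\sbar\ }r\rb s\bt\sbar\xrightarrow{\ re_{\rb}\ }r\bt\rb$ is the identity of $\Delta u$.
\item The following two composites are equal:
\begin{gather*}
\rb s\bt\sbar r\xrightarrow{\ e_{\rb}\ }1\bt\rb r\xrightarrow{\ \bar\pi\ }1\bt1,\\
\rb s\bt\sbar r\xrightarrow{\ e_{\sbar}\ }\sbar s\bt1\xrightarrow{\ \bar\pi\ }1\bt1 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The composite in (1) is $\chi_x^{-1}\circ\chi_x$. Let $\psi$ be the composite in (2). Then (1) with $x=\rb$ gives $m(\psi)\circ\iota=\iota$, so $\psi=\id$ by \eqref{U}.

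For (3), the hexagons and the balancing relation give $\tau_{xy,z}=\tau_{y,zx}\circ\tau_{x,yz}$. Hence
\begin{equation}\label{rot}
\tau_{\rb s,\sbar r}\circ\tau_{r,\rb s\sbar}=\tau_{r\rb s,\sbar}=\tau_{s,\sbar r\rb}\circ\tau_{r\rb,s\sbar}.
\end{equation}
We compare the adjuncts of the two composites under $c\bt c\dashv u\bt u$. By Lemma \ref{JK}(1), a triangle identity and naturality of $\tau$, the first adjunct is
\[
\nu^\dagger\circ\br{\bar\pi\circ\rb\pi r}\circ J_{\rb s,\sbar r}=\nu^\dagger\circ\br{\pi\pi\circ\tau^{-1}_{r,\rb s\sbar}}\circ J_{\rb s,\sbar r}.
\]
Exchanging the two pairs, the second is $\nu^\dagger\circ\br{\pi\pi\circ\tau^{-1}_{s,\sbar r\rb}}\circ J_{\sbar r,\rb s}$. Since $\theta\circ\mu=\mu$, equation \eqref{comm} gives $J_{\sbar r,\rb s}=\br{\tau_{\rb s,\sbar r}}\circ J_{\rb s,\sbar r}$. Naturality gives $\pi\pi\circ\tau_{r\rb,s\sbar}=\pi\pi$. So the two adjuncts agree by \eqref{rot}.
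\end{proof}

Applying $m$ to (2), we obtain
\begin{equation}\label{identity}
\id_\F=r\rb\pi\circ r\kappa_{\rb s}\sbar\circ\iota s\sbar .
\end{equation}

\subsection{Comparison with the presentation}

\begin{lemma}\label{adj}
In a non-compact modular object, $\eta^\dagger=xe_y\circ\ell_{xy}$. The formulas
\begin{equation}\label{etaeps}
\epsilon_x=x\pi\circ m(\ell_x),\qquad \ell_{xy}\circ\eta=(x\mu_{yr}\bt\rb)\circ(x\bt\chi_y)
\end{equation}
define an adjunction $m\dashv\Delta$. Under it, $\ell_x^{-1}$ and $(\ell'_x)^{-1}$ are the adjuncts of $x\pi$ and $\pi x$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{caps}(1), since both sides have adjunct $\id_{xy}$.

Next, $m(\ell_{xy}\circ\eta)=x\kappa_{yr}\rb\circ xy\iota$. Its composite with $xy\pi$ is the identity by Lemma \ref{slide} and (M5). This is one triangle identity. The other triangle composite, conjugated by $\ell_x$, is a 2-morphism $\psi\colon xs\bt\sbar\to xr\bt\rb$ with
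\[
m(\psi)\circ x\iota=x\,(\pi r\circ s\kappa_{\sbar r}\circ\iota r)\,\rb\circ x\iota=x\iota .
\]
Here we used Lemmas \ref{slide} and \ref{JK}(3). So $\psi=\id$ by \eqref{U}. The last claim is the definition of $\epsilon$ together with (M3).
\end{proof}

\begin{prop}\label{PM}
The object $C$ of $\bP^\star$ is a non-compact modular object with $\pi=\epsilon_1$. The generators $\eta,\epsilon$ satisfy \eqref{etaeps}, and $\xi=\br\omega$.
\end{prop}

\begin{proof}
Relation (P3) gives (M1). It also gives $\epsilon_x\circ m(\ell_x^{-1})=x\pi$ and $\epsilon_x\circ m((\ell'_x)^{-1})=\pi x$, hence (M3) and the formula for $\epsilon$. Axioms (M2) and (M5) follow from (P4) and (P5).

Relation (P6) now reads $\kappa_x=x\pi\circ\theta_{xr}\theta_{\rb}^{-1}\circ x\iota$. Expand $\theta_{xr}$ by the balancing relation. Cancel $\theta_r$ against $\theta_{\rb}^{-1}$ by Lemma \ref{dual}(2), and remove $\theta_x$ by \eqref{kappatheta}. This gives (M4).

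The unit of an adjunction is determined by the counit, so $\eta$ is as in Lemma \ref{adj}. Finally, $\xi=\br{\tr'\theta}=\br\omega$ by Lemma \ref{dual}(2).
\end{proof}

\section{Evaluation of surgery diagrams}\label{evaluation}

In this section $C$ is any non-compact modular object.

\subsection{Assignment to diagrams}

A \emph{closed form} is a product of brackets $\br{w_1}\cdots\br{w_n}$ of words, in which every letter occurs once and so does its partner. It is a 1-morphism $I\to I$. It is \emph{standard} if each $w_i$ is a power of $\F$. The realization of $\br{\F^g}$ is a closed surface of genus $g$. Fix standard forms
\[
S=\br{\F^{g_0}}\cdots\br{\F^{g_p}},\qquad S'=\br{\F^{h_1}}\cdots\br{\F^{h_q}},\qquad p,q\ge0 .
\]
Thus $S'$ may be empty, but $S$ may not.

\begin{definition}
A \textbf{surgery diagram} $\Gamma$ from $S$ to $S'$ is a directed ribbon graph in $D^2\times[0,1]$ consisting of:
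\begin{itemize}
\item ends on the bottom, with signs $(+-)^{g_0}$, and no ends on the top;
\item \emph{input} coupons $\emptyset\to(+-)^{g_i}$ for $1\le i\le p$;
\item \emph{output} coupons $(+-)^{h_j}\to\emptyset$ for $1\le j\le q$;
\item for each of the blocks $+-$ above, a band joining its two ends;
\item a framed oriented link $L$.
\end{itemize}
\end{definition}

Attach one more coupon along the bottom. The coupons and bands then form a ribbon graph $\Omega\subset S^3$ with $p+q+1$ components. Do surgery on $L$ and remove a regular neighbourhood of $\Omega$. The ribbon structure parametrizes the boundary, so the result is a connected cobordism $M(\Gamma)\colon|S|\to|S'|$.

We now define a 2-morphism $[\Gamma]\colon S\to S'$. Cut a generic projection of $\Gamma$ into the pieces of Table \ref{table}. The other cup and cap are expressed through these in the usual way. In particular, the cap $(+-)\to\emptyset$ is $\tau$ followed by the cap $(-+)\to\emptyset$.

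To each level we attach a closed form. Its \emph{ambient} bracket has one letter for each strand meeting the level, unbarred for $+$ and barred for $-$. It has one further bracket for each input coupon above the level, and one for each output coupon below it. At the bottom the form is $S$, with ambient bracket $\br{\F^{g_0}}$. Each piece acts on the corresponding subword of the ambient bracket as in the table.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c||}
\hline
Piece of the diagram & 2-morphism\\
\hline\hline
crossing, twist & $\beta^{\pm1}$, $\theta^{\pm1}$\\
cup $\emptyset\to(+-)$ & $\iota$, creating a new pair\\
cap $(-+)\to\emptyset$ on partners $\rb r$ & $\bar\pi$\\
cap $(-+)\to\emptyset$ on non-partners $\rb s$ & $e_{\rb}$\\
input coupon & $\mu$, inserting the word of its bracket\\
output coupon & $\mu^\dagger$, creating its bracket\\
\hline
\end{tabular}
\medskip
\caption{Evaluation of a surgery diagram}\label{table}
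\end{table}

The 2-morphism $e_{\rb}$ replaces $\sbar$ by $\rb$ wherever $\sbar$ stands, possibly in an output bracket. By induction, two letters are partners exactly when they are joined by an arc below the level, where the two ends of each incoming block are regarded as joined. At the top the form is therefore $\br1S'$, and we finish with $\nu^\dagger$ on the ambient bracket. Note that a cap $(+-)\to\emptyset$ on partners evaluates to $\pi$.

\subsection{Checking the relations}

\begin{prop}\label{isotopy}
The 2-morphism $[\Gamma]$ depends only on the isotopy class of $\Gamma$.
\end{prop}

\begin{proof}
Let $\mathcal R$ be the strict monoidal category generated by the objects $+,-$ and the pieces in the table. Extend crossings and twists to all objects by the hexagon and balancing formulas, and impose these relations:
\begin{enumerate}
\item[(a)] opposite crossings, and opposite twists, are inverse;
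\item[(b)] the braiding and the twist are natural with respect to each generator;
\item[(c)] the cup and the cap satisfy the two zigzag identities;
\item[(d)] a twist can be moved from one leg of the cup to the other.
\end{enumerate}
Then $\mathcal R$ is a balanced category generated by an object and a dual compatible with the twist, so it is ribbon. By Theorem \ref{ribbon}, isotopic diagrams are equal in $\mathcal R$. It therefore suffices to check that $[\Gamma]$ is unchanged by (a)--(d), and by
\begin{enumerate}
\item[(e)] exchanging the heights of two pieces that lie side by side.
\end{enumerate}

Relation (a) is clear, and (d) follows from (M2) and Lemma \ref{dual}(2). The cap in a zigzag is never on partners. The two zigzags are thus Lemma \ref{caps}(1), with $x$ a barred letter, and Lemma \ref{caps}(2).

Only caps change the partner relation among existing letters. So in (b), and in (e) with at most one cap, the same row of the table applies on both sides. These relations are then instances of naturality. For $e_{\rb}$ this includes the case where $\sbar$ is crossed, twisted or absorbed by an output coupon, since $\beta$, $\theta$ and $\mu^\dagger$ are natural in their variables.

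There remain three cases of (e) with two caps.
\begin{itemize}
\item The caps involve no common pair. They commute by the interchange law.
\item They share exactly one pair, so they act on $\rb s$ and $\sbar t$. The two orders of capping give
\begin{gather*}
\rb s\bt\sbar t\bt\bar t\to1\bt\rb t\bt\bar t\to1\bt1\bt\rb,\\
\rb s\bt\sbar t\bt\bar t\to\rb s\bt1\bt\sbar\to1\bt1\bt\rb .
\end{gather*}
These agree by naturality of $e_x\colon xt\bt\bar t\to1\bt x$ in $x$.
\item They share two pairs. This is Lemma \ref{caps}(3).\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{invariant}
The anomaly $\omega$ is invertible, with inverse $\tr\theta^{-1}$. The 2-morphism
\[
[M]:=\omega^{-\sigma(L)}[\Gamma]
\]
depends only on the cobordism $M=M(\Gamma)$. Here $\omega$ acts in the ambient bracket.
\end{prop}

\begin{proof}
Consider a blow-up of sign $\pm$ around strands carrying a word $z$. By Proposition \ref{isotopy} we may put it in standard position. We may also prescribe the orientation of the new circle, since turning over the ball containing the move reverses that circle. By the balancing relation, the blown-up piece then evaluates to
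\[
z\pi\circ\theta_{zr}^{\pm1}\rb\circ z\iota .
\]
By Lemma \ref{slide}, the blow-up therefore multiplies $[\Gamma]$ by $\tr\theta^{\pm1}$.

A diagram from $\br1$ to the empty form is just a link, and its value is the adjunct of an element of $\End(1)$. By (M4), the positive Hopf link with framings $1$ and $0$ gives $\tr(\kappa\circ\theta)$. This is $\id$, by \eqref{kappatheta} and (M5). The same link is a positive blow-up of the $(-1)$-framed unknot. Hence $\omega\circ\tr\theta^{-1}=\id$ in the commutative monoid $\End(1)$. It follows that $\omega^{-\sigma(L)}[\Gamma]$ is invariant under blow-ups.

It is also independent of the orientation of a component $L_0$ of $L$. Indeed, as in \cite{FR}, blow-ups can change the self-crossings and the framing of $L_0$ until it is an unknot with framing $1$. Blowing it down then gives the same diagram for both of its orientations.

Now suppose $M(\Gamma)=M(\Gamma')$. A diffeomorphism respecting the boundary parametrizations extends over the neighbourhoods of the graphs. So Theorem \ref{kirby} applies to the two pairs in $S^3$. The blow-ups can be taken disjoint from a small ball around the bottom coupon. Removing that ball recovers a surgery diagram, uniquely up to isotopy, because a diffeomorphism of the 3-ball fixing the boundary is isotopic to the identity relative to the boundary. Thus $\Gamma$ and $\Gamma'$ are related by isotopies, blow-ups, their inverses, and changes of orientation of $L$.
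\end{proof}

\section{Proof of the presentation}\label{proof}

Let $\bM^{\csig}$ be the bicategory presented by Definition \ref{modobj}, where the inverses of $\ell$ and $\ell'$ are generators. Let $\bM^{\ori}$ have the further relation $\omega=\id$. Let $\bM^{\sig}$ have a further invertible generator $\zeta\colon\id_I\to\id_I$ with $\omega=\zeta1$. Proposition \ref{PM} gives 2-functors $\bM^\star\to\bP^\star\to\bB^\star$.

\begin{theorem}\label{main}
For $\star\in\{\ori,\sig,\csig\}$, the realizations $\bP^\star\to\bB^\star$ and $\bM^\star\to\bB^\star$ are symmetric monoidal equivalences.
\end{theorem}

Throughout this section, $\bX$ denotes either $\bP^\star$ or $\bM^\star$.

\subsection{A normal form}

A \emph{plat} is a 2-morphism between words obtained by composing $\beta^{\pm1}$, $\theta^{\pm1}$, $\iota$ and $\pi$, applied to subwords. By (M4), applying $\kappa$ to a subword is a plat. For a plat $\gamma\colon w_0\cdots w_p\to w'_1\cdots w'_q$, let $\widehat\gamma$ be the composite
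\[
\br{w_0}\cdots\br{w_p}\xrightarrow{\ J\ }\br{w_0\cdots w_p}\xrightarrow{\ \br\gamma\ }\br{w_1'\cdots w_q'}\xrightarrow{\ K\ }\br{w'_1}\cdots\br{w'_q}.
\]
Here the iterated join and split are
\[
J=\br{w_0\,\mu_{w_1}\cdots\mu_{w_p}},\qquad K=\nu^\dagger\circ\br{\mu^\dagger_{w'_1}\cdots\mu^\dagger_{w'_q}} .
\]

\begin{prop}\label{normal}
Up to permutations of brackets, every 2-morphism of $\bX$ between standard forms is a product $\widehat\gamma_1\cdots\widehat\gamma_n$, multiplied by a power of $\zeta$ if $\star=\sig$.
\end{prop}

\begin{proof}
Write the 2-morphism as a composite of whiskered generators and structural isomorphisms. The factors $\zeta^{\pm1}$ commute with everything, and we set them aside.

In each intermediate wiring diagram, use $\ell$ to replace every $\Delta x$ by $xr\bt\rb$. This turns the diagram into a closed form, in which each of the original wires carries a subword of some bracket. Standard forms are unchanged, since $\ell_1=\id$.

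Under this replacement $\epsilon^\dagger$ becomes $x\iota$. Lemma \ref{adj} and Proposition \ref{PM} give formulas for $\eta^\dagger$, $\epsilon$, $\eta$, $\ell^{-1}$ and $(\ell')^{-1}$. In these, $\chi^{-1}$ is expanded by Lemma \ref{JK}(1). Also $\xi^{\pm1}=\br{\tr\theta^{\pm1}}$. Thus every generator becomes a composite of
\[
\beta^{\pm1},\quad\theta^{\pm1},\quad\iota,\quad\pi,\quad\mu,\quad\mu^\dagger,\quad\nu^\dagger .
\]
By naturality of $\beta$, we may assume that $\mu$ and $\mu^\dagger$ act at the end of a word. Our 2-morphism is now a sequence of the following moves: a plat move within one bracket, a permutation of brackets, a split, $\nu^\dagger$, or a join.

We show by induction that every such sequence starting at a standard form is a product of 2-morphisms $\widehat\gamma$. The target may be any closed form, and the two letters of a pair always lie in the same factor. For the empty sequence, take one factor for each bracket. By \eqref{comm}, the incoming or outgoing brackets of a factor can be reordered at the cost of a braid in $\gamma$. Now append one move.
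\begin{itemize}
\item A plat move commutes with $K$ by naturality, and is absorbed into $\gamma$.
\item A permutation only reorders the outgoing brackets.
\item A split or $\nu^\dagger$ is absorbed into $K$, by coassociativity or the counit law.
\item Suppose we join two outgoing brackets of one factor. Make them adjacent. By coassociativity and \eqref{loop}, the join cancels one split and leaves a factor $\kappa$. This is a plat, and is absorbed into $\gamma$.
\item Suppose we join outgoing brackets of different factors $\widehat\gamma_1,\widehat\gamma_2$. Make them the last bracket of the first factor and the first bracket of the second. By \eqref{frobeq}, the join moves past both iterated splits, which merge into one. By naturality it moves past $\br{\gamma_1}\br{\gamma_2}$, and by associativity it merges with the two iterated joins. The result is $\widehat{\gamma_1\gamma_2}$.\qedhere
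\end{itemize}
\end{proof}

\subsection{Plats as surgery diagrams}

A plat $\gamma$ draws a framed tangle in $D^2\times[0,1]$, with a cup for each $\iota$ and a cap for each $\pi$. Call a plat $\F^g\to\F^h$ \emph{reduced} if no pair of the source survives to the target. Precomposing with \eqref{identity} on each pair of the source, we can write every plat $\F^g\to\F^h$ as a reduced one.

Suppose $\gamma$ is reduced and $\widehat\gamma$ goes from $S$ to $S'$. Add input coupons below the tangle and output coupons above it. This gives a surgery diagram $\Gamma_\gamma$ from $S$ to $S'$.

\begin{lemma}\label{geom}
We have $\widehat\gamma=[\Gamma_\gamma]$, and the cobordism underlying $|\widehat\gamma|$ is $M(\Gamma_\gamma)$.
\end{lemma}

\begin{proof}
The first claim is the definition of $[\Gamma_\gamma]$, since all caps are on partners.

For the second, a word with $n$ letters is realized by a disc with $n$ holes, with an annulus $A$ attached to the two holes of each pair. We claim that, for any plat, $|\gamma|$ is the exterior of its tangle with one copy of $A\times[t_0,t_1]$ attached for each pair. Here $[t_0,t_1]$ is the interval of heights on which the pair exists. We glue $\partial A\times[t_0,t_1]$ to the tubes around its two strands. If the pair has a cup or a cap, we glue $A\times\{t_0\}$ or $A\times\{t_1\}$ to the tube around it. All gluings follow the framing.

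For $\beta$ and $\theta$ this describes their mapping cylinders. The exterior of a cap is a collar on the two-holed disc and the tube, together with a 2-handle whose core is the half-disc under the cap. This is $|\pi|$, and $|\iota|$ is its reverse. The description is preserved under composition, which proves the claim.

Now let $\gamma$ be reduced. If a pair has both a cup and a cap, then $A\times[t_0,t_1]$ is a solid torus whose meridian is glued to the framing curve. This is surgery on a component of $L$. Every other pair draws a single arc, and $A\times[t_0,t_1]$ is a collar on the tube around that arc.

Finally, applying $c$ turns $D^2\times[0,1]$ into $S^3$ minus two balls. The handles of $J$ are thickened discs dividing the lower ball into $p+1$ balls, one for each incoming word. The 2-handles of $K$ divide the upper ball into $q+1$ balls, and $\nu^\dagger$ fills the one that meets no strand. The remaining balls are neighbourhoods of the coupons of $\Omega$. So we obtain $M(\Gamma_\gamma)$.
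\end{proof}

\subsection{Closed surfaces}

\begin{prop}\label{closed}
Realization is bijective on 2-morphisms between standard forms.
\end{prop}

\begin{proof}
\emph{Injectivity.} Let $\psi$ be such a 2-morphism, and write it as in Proposition \ref{normal}. In each factor, order the brackets as they are ordered in the source and target of $\psi$, and take the plat to be reduced. By Lemma \ref{geom}, the factors correspond to the components $M_1,\dots,M_n$ of $|\psi|$. By Proposition \ref{invariant}, the $i$-th factor is $\omega^{a_i}[M_i]$ for some integer $a_i$. Hence
\[
\psi=\begin{cases}
[M_1]\cdots[M_n]&\text{if }\star=\ori,\\
\zeta^a\,[M_1]\cdots[M_n]&\text{if }\star=\sig,\\
(\omega^{a_1}[M_1])\cdots(\omega^{a_n}[M_n])&\text{if }\star=\csig.
\end{cases}
\]
Multiplication by $\zeta$ or $\omega$ changes the corresponding weight by $\pm1$. So the weights of $|\psi|$ determine the exponents, and $|\psi|$ determines $\psi$.

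\emph{Surjectivity.} For the full bicategory this part is known \cite{Lim2}; we need to avoid $\nu$. All weights can be adjusted using $\zeta$ or $\omega$, so we ignore them. The image of realization is closed under composition and disjoint union, and contains the permutations of components.

The mapping class group of $|\br{\F^g}|$ is generated by the Lickorish twists \cite{Li}. Write $\F^g=r_1\rb_1\cdots r_g\rb_g$. The twists along the meridians are realized by $\theta_{r_i}^{\pm1}$, and those between neighbouring handles by $\theta^{\pm1}_{\rb_ir_{i+1}}$.

For the longitudes, consider the reduced plat \eqref{identity}, and let $O$ be the circle coming from $\kappa$. The half-disc under the cap of the incoming pair meets $O$ once and meets nothing else. So the longitude of that pair, with its surface framing, is isotopic to a 0-framed meridian of $O$. A Dehn twist is obtained by $\pm1$-surgery on this meridian. Blowing the meridian down only changes the framing of $O$, so we again have a reduced plat. By Lemma \ref{geom}, the longitudinal twists lie in the image. Hence so do all mapping cylinders.

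A non-compact cobordism has a handle decomposition without 0-handles. Up to diffeomorphisms of its source and target, a single handle attachment is the realization of $\iota$ or $J$ (index 1), of $\pi$ or $K$ (index 2), or of $\nu^\dagger$ (index 3). So every non-compact cobordism lies in the image.
\end{proof}

\subsection{Surfaces with boundary}

\begin{lemma}\label{one}
Every 1-morphism $I\to C^{\bt n}$ of $\bX$ is isomorphic to a composite $I\xrightarrow{S}I\xrightarrow{f_0}C^{\bt n}$, where $S$ is a standard form and $f_0$ has a left adjoint. If $n=0$, we may take $f_0=\id$.
\end{lemma}

\begin{proof}
Using $\ell$, write the 1-morphism as $n$ output words and some brackets. Suppose a bracket contains a letter whose partner lies outside it. Braid that letter to the appropriate end of the bracket, and remove the bracket by $\chi^{-1}$ or $(\chi')^{-1}$. After finitely many such steps, each bracket contains only complete pairs. It can then be braided into the form $\br{\F^g}$.

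The output words form a composite $f_0$ of $u$, $\Delta$, $m$ and symmetries. These all have left adjoints, in the case of $\Delta$ by Lemma \ref{adj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every closed 1-manifold is a union of circles, and every surface can be cut into discs, annuli and pairs of pants. Every lift of a mapping cylinder to $\bB^\star$ is invertible. So realization is essentially surjective on objects and on 1-morphisms.

It remains to show that it is bijective on 2-morphisms $f\to f'$. Realization preserves dualities and adjunctions. By Lemma \ref{dual} we may therefore assume that $f,f'\colon I\to C^{\bt n}$. Write $f'\cong f_0(S)$ as in Lemma \ref{one}, and let $f_0^L$ be a left adjoint of $f_0$. The bijection
\[
\Hom(f,f')\cong\Hom(f_0^L(f),S)
\]
holds in both $\bX$ and $\bB^\star$, and commutes with realization. By Lemma \ref{one} again, $f_0^L(f)$ is isomorphic to a standard form. So Proposition \ref{closed} applies.

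Realization is thus an equivalence of bicategories. By \cite[Theorem 2.25]{SP}, it is a symmetric monoidal equivalence.
\end{proof}

\section{Non-compact TQFTs}\label{applications}

\subsection{Arbitrary targets}

\begin{theorem}\label{classif}
Let $\bT$ be a symmetric monoidal bicategory. Evaluation on the circle is a bijection between equivalence classes of symmetric monoidal 2-functors $\bB^{\csig}\to\bT$ and equivalence classes of non-compact modular objects in $\bT$. For $\bB^{\ori}$ the same holds for objects with $\omega=\id$. For $\bB^{\sig}$ it holds for objects equipped with an invertible $\zeta\in\End(\id_I)$ such that $\omega=\zeta1$.
\end{theorem}

\begin{proof}
Up to equivalence, 2-functors out of a presented symmetric monoidal bicategory are assignments to the generators that satisfy the relations \cite[Chapter 2]{SP}. Apply this to $\bM^\star$ and use Theorem \ref{main}.
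\end{proof}

\subsection{3-manifold invariants}

Let $\C$ be a modular tensor category over a perfect field $k$. As in \cite{La}, fix a non-zero integral $\Lambda\colon1\to\F$, let $p_\pm$ be the associated Gauss sums, and fix $\mathscr D\in k$ with $\mathscr D^2=p_+p_-$. The main theorem of \cite{La} gives a 2-functor $\Z\colon\bL\to\mathrm{Lincat}$ with $\Z(C)=\C$. It sends $\beta,\theta$ to the braiding and twist of $\C$, sends $\pi$ to the counit of the coend, and satisfies
\[
\Z(\iota)=\mathscr D^{-1}\Lambda,\qquad \Z(\xi)=p_+/\mathscr D .
\]

Write a framed link $L$ with $n$ components as $n$ cups, one on each component, followed by a tangle. The tangle defines a morphism $\F^{\otimes n}\to1$ by the universal property of the coend. Let $\mathcal L(L)$ be its composite with $\Lambda^{\otimes n}$. Lyubashenko \cite{Ly} proved that
\begin{equation}\label{lyub}
\mathscr D^{-n}\,(p_+/\mathscr D)^{-\sigma(L)}\,\mathcal L(L)
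\end{equation}
depends only on the closed manifold $M$ obtained by surgery on $L$. Let $M^*\colon S^2\to S^2$ be $M$ with two open balls removed.

\begin{corol}\label{ZC}
The functor $\Z$ factors, up to equivalence, through a symmetric monoidal 2-functor $\bB^{\sig}\to\mathrm{Lincat}$. For every framed link $L$, it sends the lift $[M^*]$ of $M^*$ to multiplication by \eqref{lyub}. The values on the other lifts differ by powers of $p_+/\mathscr D$.
\end{corol}

\begin{proof}
The category $\C$ satisfies \eqref{hex}, and $\Z(\xi)$ is a scalar. So $\Z$ extends to $\bP^{\sig}$, and Theorem \ref{main} gives the first claim.

By Proposition \ref{normal} and Lemma \ref{geom}, $M$ is obtained by surgery on a link drawn by a plat $\gamma\colon1\to1$. Move all $n$ occurrences of $\iota$ to the beginning of $\gamma$, using naturality of the braiding. The rest of $\gamma$ is the morphism $\F^{\otimes n}\to1$ in the definition of $\mathcal L$. So $\Z(\gamma)$ is $\mathscr D^{-n}$ times $\mathcal L$ of this link, and the formula holds for it. Both sides depend only on $M$, so it holds for every $L$.
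\end{proof}

\subsection{Hopf algebras over a ring}

Let $k$ be a commutative ring, and let $\mathrm{Alg}_k$ be the bicategory of $k$-algebras, bimodules and bimodule maps. Let $H$ be a ribbon Hopf algebra over $k$, with counit $\varepsilon$, antipode $\mathsf S$ and monodromy $Q=R_{21}R$. Let $v$ be the central element by which the twist acts.

\begin{corol}\label{hopf}
Let $\lambda\colon H\to k$ be a linear form with
\[
h_{(1)}\lambda(h_{(2)})=\lambda(h)1,\qquad \lambda\big(h_{(1)}a\,\mathsf S(h_{(2)})\big)=\varepsilon(h)\lambda(a).
\]
Suppose that $\Lambda=(\id\otimes\lambda)(Q)$ satisfies $h\Lambda=\Lambda h=\varepsilon(h)\Lambda$ and $\lambda(\Lambda)=1$. Then there is a TQFT $\bB^{\sig}\to\mathrm{Alg}_k$ sending the circle to $H$, with anomaly $\lambda(v)$.
\end{corol}

\begin{proof}
We regard bimodules as cocontinuous functors between module categories. The tensor product of $H$-modules makes $H$ a balanced pseudomonoid. The left adjoints of $m$ and $u$ are the inductions
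\[
\Delta X=(H\otimes H)\otimes_HX,\qquad \br X=k\otimes_HX .
\]
Since $\mathsf S$ is bijective, both $a\otimes x\mapsto[a\otimes1\otimes x]$ and $a\otimes x\mapsto[1\otimes a\otimes x]$ identify $H\otimes X$ with $\Delta X$. We have
\[
\ell[a\otimes b\otimes x]=a_{(1)}x\otimes[a_{(2)}\otimes b],\qquad \ell'[a\otimes b\otimes x]=[a\otimes b_{(1)}]\otimes b_{(2)}x .
\]
Putting $a=1$ in the first formula and $b=1$ in the second gives (M1). Axiom (M2) follows from $\mathsf S(v)=v$.

Put $\pi[a\otimes b]=\lambda(a\,\mathsf S(b))$. This is $H$-linear by the second condition on $\lambda$. Evaluated on $[a\otimes1\otimes x]$, axiom (M3) is the first condition on $\lambda$.

Multiplication by $\Lambda$ defines $\mu\colon k\otimes_HX\to X$. Both sides of (M4) are then multiplication by $(\id\otimes\lambda)(Q)$. Finally, if $\varphi$ is multiplication by a central element $z$, then $\tr\varphi=\lambda(z)$. This gives (M5) and $\omega=\lambda(v)$. Now apply Theorem \ref{classif}.
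\end{proof}

\begin{exmp}
Let $G$ be a finite group and $H$ its Drinfeld double over $\mathbb Z$, with basis $\delta_gh$ and $R=\sum_g\delta_g\otimes g$. Let $\lambda(\delta_gh)$ be $1$ if $h=1$ and $0$ otherwise. Then $\Lambda=\delta_1\sum_hh$, the hypotheses hold, and $\lambda(v)=1$. We obtain an oriented theory $\bB^{\ori}\to\mathrm{Alg}_{\mathbb Z}$, without inverting $|G|$.
\end{exmp}

\subsection{Restoring the 0-handle}

\begin{corol}\label{compact}
Adjoin to $\bP^\star$ a generator $\nu\colon\id_I\to\br1$, together with the triangle identities making $(\nu,\mu)$ an adjunction $u\dashv c$. The result is equivalent to the corresponding bicategory of all 3d cobordisms.
\end{corol}

\begin{proof}
The reduction to standard forms is unchanged. So is surjectivity, with $\nu$ supplying the 0-handles.

For injectivity, move all occurrences of $\nu$ to the beginning of a composite, and apply Proposition \ref{normal} to the rest. A triangle identity gives $J_{w,1}\circ\br w\nu=\id$. Hence in each factor we can delete a sphere created by $\nu$, as long as another incoming bracket remains.

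Each factor is now either non-compact or of the form $\widehat\gamma\circ\nu$, where $\widehat\gamma$ has source $\br1$. In the second case $|\widehat\gamma|$ is the corresponding component with an open ball removed. This is determined by the component, by the uniqueness of oriented discs up to isotopy. We conclude as in Proposition \ref{closed}.
\end{proof}

\end{document}
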